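\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[final]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\ii}{\mathrm{in}}
\newcommand{\oo}{\mathrm{out}}
\allowdisplaybreaks

\title[Lions' Liouville theorem for a Hamilton--Jacobi system]{The sharp range of Lions' Liouville theorem\\ for a Hamilton--Jacobi system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hamilton--Jacobi system $-\Delta u=|\nabla v|^m$, $-\Delta v=|\nabla u|^m$ with $m>1$. When $u=v$, a theorem of P.-L.~Lions says that every solution in $\R^N$ is constant, whatever $m$ and $N$. We prove that the system has this property in all dimensions if and only if $m\le2$.

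The two directions require different methods. For $m\le2$ we show that the components of an entire solution differ by a constant, and we obtain a universal gradient estimate in arbitrary domains. For every $m>2$ we construct nonconstant entire solutions in all large dimensions, although no radial one exists. The construction starts from a backward self-similar solution of the parabolic system in the plane, found by a topological shooting argument. In particular, the parabolic system exhibits interior gradient blow-up for every $m>2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the Liouville property for the Hamilton--Jacobi system
\begin{equation}\label{main}
-\Delta u=|\nabla v|^m,\qquad -\Delta v=|\nabla u|^m\qquad\text{in }\Omega\subset\R^N,\qquad m>1,
\end{equation}
with no assumption on the sign, the growth or the symmetry of the solutions. Throughout we set
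$$\alpha=\frac1{m-1},\qquad \kappa=\frac{1-\alpha}2=\frac{m-2}{2(m-1)}.$$

For $u=v$ the system reduces to the equation
\begin{equation}\label{scalar}
-\Delta u=|\nabla u|^m .
\end{equation}
Lions \cite{Lions} proved by the Bernstein method that, for all $m>1$ and all $N$, every $C^2$ solution of \eqref{scalar} in $\R^N$ is constant. This theorem is the model for the Liouville theory of gradient source terms, and it has proved insensitive to the choice of the diffusion. Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV1} extended it to the $p$-Laplacian, and Bhakta, Biswas and Filippucci \cite{BBF} to the nonhomogeneous $(p,q)$-Laplacian, in both cases for all $m>p-1$ and with no critical exponent depending on $N$. The paper \cite{BBF} also treats sources depending on $u$, by the Bernstein method and by that of Ishii and Lions \cite{IL}. For such scalar problems see further \cite{BGV2} and the recent papers \cite{WYZ,ZZ}.

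Both methods rest on the maximum principle for the derivatives of the solution or for its increments. It is therefore natural to ask whether Lions' theorem is a consequence of the superlinearity of the source, or whether it needs this scalar structure. The simplest test is the system
\begin{equation}\label{twoexp}
-\Delta u=|\nabla v|^{m_1},\qquad -\Delta v=|\nabla u|^{m_2},\qquad m_1m_2>1,
\end{equation}
which is to \eqref{scalar} what the Lane--Emden system is to the Lane--Emden equation. It was studied by Bidaut-V\'eron and Garc\'ia-Huidobro \cite{BG}, who described its radial solutions and obtained the first nonradial estimates and Liouville results. As they point out, \eqref{twoexp} has neither a variational structure nor a comparison principle, and the Bernstein technique does not appear to be effective for it. For \eqref{main}, integral estimates give the Liouville property when $m<N/(N-1)$, see Lemma~\ref{L-int}. This range shrinks to the empty set as $N\to\infty$, and for $m>N/(N-1)$ there are nonconstant supersolutions. We are not aware of any earlier Liouville theorem for \eqref{main} above this exponent without symmetry assumptions, nor of any counterexample.

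\begin{definition}
A solution of \eqref{main} is a pair $(u,v)\in C^2(\Omega)\times C^2(\Omega)$ satisfying the equations pointwise. It is called constant if both $u$ and $v$ are constant.
\end{definition}

By elliptic regularity, $C^1$ weak solutions are solutions in this sense. Our first result extends Lions' theorem to the system up to quadratic growth.

\begin{theorem}\label{th1}
For every $N\ge1$ there is $m_N\in(2,\infty]$ such that the following hold for $1<m<m_N$, and in particular for $1<m\le2$.
\begin{enumerate}
\item[(i)] There is $C=C(N,m)$ such that every solution of \eqref{main} in a domain $\Omega\ne\R^N$ satisfies
\begin{equation}\label{univ}
|\nabla u(x)|+|\nabla v(x)|\le C\,\mathrm{dist}(x,\partial\Omega)^{-\frac1{m-1}}\qquad\forall\,x\in\Omega .
\end{equation}
\item[(ii)] Every solution of \eqref{main} in $\R^N$ is constant.
\end{enumerate}
\end{theorem}

Our main result is that Lions' theorem fails for every superquadratic exponent.

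\begin{theorem}\label{th2}
Let $m>2$. There is $N_0=N_0(m)$ such that the following hold for every $N\ge N_0$.
\begin{enumerate}
\item[(i)] System \eqref{main} has a nonconstant solution in $\R^N$ with bounded gradient. For $N=N_0$ its gradient tends to zero at infinity.
\item[(ii)] There are solutions $(u_j,v_j)$ in the unit ball of $\R^N$ which are uniformly bounded and satisfy $|\nabla u_j(0)|\to\infty$.
\end{enumerate}
Consequently, \eqref{main} has the Liouville property in all dimensions if and only if $m\le2$.
\end{theorem}

\begin{remark}
Radial solutions do not detect this threshold. For a radial solution in $\R^N$, the continuous function $M(r)=\max_{[0,r]}\max\{|u'|,|v'|\}$ satisfies $M(0)=0$ and $M(r)\le rM(r)^m$, so that $M\equiv0$ for every $m>1$.

Part {\rm(ii)} rules out not only \eqref{univ}, but any interior gradient bound in terms of $\sup|u|+\sup|v|$. Thus no estimate of Bernstein or Ishii--Lions type can hold for \eqref{main} in this range.
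\end{remark}

\begin{remark}
Theorems \ref{th1} and \ref{th2} show that $m_N\to2$ as $N\to\infty$, and that $N_0(m)$ must tend to infinity as $m\downarrow2$. Our proof gives no explicit value of $N_0(m)$. We do not determine the exact Liouville range in a fixed dimension, and we do not treat \eqref{twoexp} with $m_1\ne m_2$.
\end{remark}

The solutions of Theorem \ref{th2} come from a singularity of the parabolic system.

\begin{theorem}\label{th3}
Let $m>2$. The system
\begin{equation}\label{parab}
u_t-\Delta u=|\nabla v|^m,\qquad v_t-\Delta v=|\nabla u|^m\qquad\text{in }\R^2\times(-\infty,0)
\end{equation}
has a classical solution $(u,v)=(-t)^\kappa\,(U,V)(|x|/\sqrt{-t})$, where $U$ and $V$ are nonconstant and $|U'(r)|+|V'(r)|\le C(1+r)^{-\alpha}$. In particular, as $t\uparrow0$ the functions $u,v$ stay locally bounded, while their gradients blow up at the single point $x=0$, at the rate $(-t)^{-\alpha/2}$.
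\end{theorem}

For the Cauchy problem associated with \eqref{scalar} this is impossible, since $\|\nabla u(t)\|_\infty$ does not increase, see \cite{AB}.

Let us describe the methods. In Theorem \ref{th1} we prove that $u-v$ is constant, in the spirit of the results on symmetry of components in \cite{QS}, and we use the rescaling argument of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. For Theorem \ref{th3} we look for profiles of large amplitude. Their gradients follow a planar Hamiltonian flow with a weak friction which changes sign at $r=\sqrt2$. The orbit first spirals towards a center, then spirals out again, as in a delayed Hopf bifurcation \cite{Ne}, and must finally land on a saddle. We arrange the landing by combining Wa\.zewski's principle \cite{Wa} with the Brouwer degree. For Theorem \ref{th2} we use the fact that, on radial functions of $y\in\R^n$ with $n$ large, $\Delta_y$ is close to a time derivative. This idea goes back to Perelman \cite{Pe}, and Davey \cite{Da} used it to deduce parabolic theorems from elliptic ones. Here it serves to turn a parabolic solution into an exact elliptic one.

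The plan of the paper is the following. Section 2 collects some tools. Theorem \ref{th1} is proved in Section 3. In Section 4 we construct the self-similar profiles and prove Theorem \ref{th3}. Section 5 contains the proof of Theorem \ref{th2}.

\section{Preliminary results}

We write $\langle f\rangle_B$ for the mean of $f$ over a ball $B$.

\begin{lemma}\label{L-int}
If $(u,v)$ solves \eqref{main} in $B_{2R}(x)$, then $\langle|\nabla u|^m+|\nabla v|^m\rangle_{B_R(x)}\le C(N,m)R^{-1-\alpha}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a standard cut-off function and $m'=1+\alpha$ the conjugate exponent of $m$. Adding the equations gives
$$\int(|\nabla u|^m+|\nabla v|^m)\varphi^{m'}=m'\int\varphi^{m'-1}\nabla(u+v)\cdot\nabla\varphi ,$$
and the claim follows from Young's inequality.
\end{proof}

The next lemma is the rescaling argument of \cite{PQS}. The distance to the empty set is $+\infty$.

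\begin{lemma}\label{L-resc}
Let $m_k\to m>1$, and let $(u_k,v_k)$ solve \eqref{main} with exponent $m_k$ in $\Omega_k\subset\R^N$. Put $M_k=(|\nabla u_k|+|\nabla v_k|)^{m_k-1}$. If $M_k(x_k)>0$ and $M_k(x_k)\,\mathrm{dist}(x_k,\partial\Omega_k)\to\infty$ for some $x_k\in\Omega_k$, then \eqref{main} with exponent $m$ has a nonconstant solution in $\R^N$ with bounded gradient.
\end{lemma}

\begin{proof}
Choose closed balls $\overline B_{r_k}(x_k)\subset\Omega_k$ with $r_kM_k(x_k)\to\infty$, and let $y_k$ maximize $(r_k-|y-x_k|)M_k(y)$ there. Put $d_k=r_k-|y_k-x_k|$ and $l_k=1/M_k(y_k)$. Then $d_k/l_k\to\infty$ and $M_k\le2/l_k$ in $B_{d_k/2}(y_k)$. The functions $l_k^{\alpha_k-1}(u_k(y_k+l_kx)-u_k(y_k))$, with $\alpha_k=1/(m_k-1)$, and their analogues for $v_k$ solve the same system in balls exhausting $\R^N$. Their gradients are uniformly bounded, and the moduli of the two gradients add up to $1$ at the origin. By elliptic estimates a subsequence converges in $C^1_{\rm loc}$ to the required solution.
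\end{proof}

We shall use a triangular form of the Poincar\'e--Miranda theorem.

\begin{lemma}\label{L-PM}
Let $\Phi:[-1,1]^d\to\R^d$ be continuous. Assume that for each $i$ there is a sign $\varsigma_i$ such that $\varsigma_ix_i\Phi_i(x)>0$ whenever $|x_i|=1$ and $\Phi_1(x)=\dots=\Phi_{i-1}(x)=0$. Then $\Phi$ has no zero on the boundary, and $\deg(\Phi,(-1,1)^d,0)=\pm1$.
\end{lemma}

\begin{proof}
Deform $\Phi_d$ linearly into $\varsigma_dx_d$, then $\Phi_{d-1}$ into $\varsigma_{d-1}x_{d-1}$, and so on. By the assumption, none of these homotopies has a zero on the boundary.
\end{proof}

Finally we recall the operator-valued Wiener lemma of Bochner and Phillips \cite{BP}.

\begin{lemma}\label{L-BP}
Let $\mathcal Y$ be a complex Banach space and $M\in L^1(\R;\mathcal L(\mathcal Y))$. If $I-\int e^{-i\xi t}M(t)\,dt$ is invertible for every $\xi\in\R$, then $\delta_0-M$ has a convolution inverse in $\delta_0+L^1(\R;\mathcal L(\mathcal Y))$. In particular, $F\mapsto F-\int M(t)F(\cdot+t)\,dt$ is an isomorphism of $C_b(\R;\mathcal Y)$.
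\end{lemma}

\section{The case $m\le2$ and proof of Theorem \ref{th1}}

\begin{proof}[{\bf Proof of Theorem \ref{th1}}]
Let first $m\le2$, and let $(u,v)$ be a solution in $\R^N$ with bounded gradient. We show that $z=u-v$ is constant. Then $u$ solves \eqref{scalar}, and $(u,v)$ is constant by Lions' theorem. Adding variables, we may assume $N\ge3$.

\smallskip
{\bf Case 1:} $m<2$. Here $\alpha>1$. For $f=|\nabla u|^m$ or $f=|\nabla v|^m$, Lemma \ref{L-int} gives $\langle f\rangle_{B_r(x)}\le C\min\{1,r^{-1-\alpha}\}$. Hence the Newtonian potential
\begin{equation}\label{newton}
Pf(x)=\frac1N\int_0^\infty r\,\langle f\rangle_{B_r(x)}\,dr
\end{equation}
is bounded. The harmonic function $u-P|\nabla v|^m$ grows at most linearly, so it is affine. The mean of its gradient over $B_R$ tends to zero as $R\to\infty$, by Lemma \ref{L-int} and the divergence theorem. So it is constant, and we may assume
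$$u=P|\nabla v|^m\ge0,\qquad v=P|\nabla u|^m\ge0 .$$

Take $x_k$ with $z(x_k)\to\sup z$. Along a subsequence, $(u,v)(x_k+\cdot)$ converges in $C^1_{\rm loc}$ to a solution $(\bar u,\bar v)$. The difference $\bar z=\bar u-\bar v$ satisfies $|\Delta\bar z|\le C|\nabla\bar z|$ and attains its maximum at the origin, so it is constant by the strong maximum principle. By Lions' theorem $(\bar u,\bar v)$ is constant. Thus $\langle|\nabla v|^m\rangle_{B_r(x_k)}\to0$ for each $r$, and dominated convergence in \eqref{newton} gives $u(x_k)\to0$. Hence $\sup z\le0$. Exchanging $u$ and $v$, we get $z\equiv0$.

\smallskip
{\bf Case 2:} $m=2$. With $w=u+v$ we have
$$-\Delta w\ge\tfrac12|\nabla w|^2,\qquad \mathcal Lz:=-\Delta z+\nabla w\cdot\nabla z=0 .$$
The drift has nonpositive divergence, which allows one to run Moser's argument \cite{Mo}, compare \cite{NU}. Let $\|\cdot\|$ be the $L^2$ norm and $\varphi$ a Lipschitz function with compact support. Testing the first inequality with $\varphi^2$ gives
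\begin{equation}\label{form}
\|\varphi\nabla w\|\le4\|\nabla\varphi\| .
\end{equation}
Let $\psi\ge0$ be locally Lipschitz with $\mathcal L\psi\le0$ weakly. We test with $\psi\varphi^2$, and use $\int\nabla w\cdot\nabla(\psi^2\varphi^2)\ge0$ and \eqref{form}, to get
$$\|\nabla(\psi\varphi)\|^2\le\|\psi\nabla\varphi\|^2+\int\psi^2\varphi\,\nabla w\cdot\nabla\varphi\le\|\psi\nabla\varphi\|^2+4\|\nabla(\psi\varphi)\|\,\|\psi\nabla\varphi\| .$$
So $\|\nabla(\psi\varphi)\|\le5\|\psi\nabla\varphi\|$. The same holds for the subsolutions $\psi^k$, $k\ge1$, and Moser's iteration yields
\begin{equation}\label{moser}
\sup_{B_R}\psi^2\le C(N)\,\langle\psi^2\rangle_{B_{2R}} .
\end{equation}
Take $\psi=|z-\langle z\rangle_{B_{2R}}|$. By Poincar\'e's inequality and Lemma \ref{L-int}, the right side of \eqref{moser} is bounded independently of $R$. Hence $z$ is bounded.

Suppose that $z$ is not constant. After an affine change of its values, $\inf z=0$, $\sup z=2$, and $z\ge1$ on at least half of $B_{2R}$ for a sequence $R\to\infty$. By the strong maximum principle $z>0$. The function $\phi=-\log z$ satisfies $\mathcal L\phi=-|\nabla\phi|^2$. Testing with $\varphi^2$ and using \eqref{form}, we find $\|\varphi\nabla\phi\|\le6\|\nabla\varphi\|$. Since $\phi_+$ vanishes on half of $B_{2R}$, Poincar\'e's inequality gives $\langle\phi_+^2\rangle_{B_{2R}}\le C$. By \eqref{moser}, $\phi$ is bounded above, which contradicts $\inf z=0$.

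\smallskip
To conclude, consider the set of exponents for which \eqref{main} has a nonconstant solution in $\R^N$ with bounded gradient. It does not meet $(1,2]$, and it is closed in $(1,\infty)$ by Lemma \ref{L-resc}. Hence its infimum $m_N$ exceeds $2$. For $m<m_N$, both (i) and (ii) follow from Lemma \ref{L-resc}.
\end{proof}

\section{Self-similar profiles with $m>2$ and proof of Theorem \ref{th3}}

From now on $m>2$, so that $0<\alpha<1$ and $0<\kappa<1/2$. Put $\Lambda W=\kappa W-\frac r2W'$. For $\eps\ge0$ we consider the following system for $\bW=(U,V)$ on $r>0$:
\begin{equation}\label{prof}
\begin{aligned}
U''+\frac{U'}r+\Lambda U+\eps(\Lambda-1)\Lambda U+\bigl(V'^2+\eps(\Lambda V)^2\bigr)^{m/2}&=0,\\
V''+\frac{V'}r+\Lambda V+\eps(\Lambda-1)\Lambda V+\bigl(U'^2+\eps(\Lambda U)^2\bigr)^{m/2}&=0 .
\end{aligned}
\end{equation}
For $\eps=0$ it describes the self-similar solutions of \eqref{parab}. For $\eps=2/n$ it describes homogeneous solutions of \eqref{main} in $\R^2\times\R^n$, as we shall see in Section 5. It can be written as $(r\bW')'=r\mathcal F(r,\bW,\bW',\eps)$ with $\mathcal F$ locally Lipschitz. Hence the initial value problem with $\bW'(0)=0$ is well posed.

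\begin{proposition}\label{P-prof}
There exist a solution $\bW_\infty$ of \eqref{prof} with $\eps=0$, with both components nonconstant, and, for a sequence of integers $n\to\infty$, solutions $\bW_n$ with $\eps=2/n$, with the following properties. All of them are $C^2$ on $[0,\infty)$, with zero derivative at $r=0$. Moreover,
$$|\bW_n'|\le C(1+r)^{-\alpha},\qquad|\Lambda\bW_n|\le C,\qquad \bW_n'\to\bW_\infty',\qquad\tfrac2n(\Lambda-1)\Lambda\bW_n\to0,$$
where $C$ is independent of $n$ and the limits are uniform on $[0,\infty)$. For each $n$, the functions $\Lambda\bW_n$ and $(\Lambda-1)\Lambda\bW_n$ vanish at infinity.
\end{proposition}

\subsection{The rescaled system}
Up to Lemma \ref{L-deg} we take $\eps=0$. Let $h>0$ be a small parameter and $\ell=\log(1/h)$. The positive constants $c,C$ depend only on $m$, and all statements are meant for $h\le h_0(m)$. Set
$$r=\sqrt h\,s,\quad a=h^{\alpha/2}U',\quad b=-h^{\alpha/2}V',\quad\lambda+\zeta=-\kappa h^{\frac{1+\alpha}2}U,\quad\lambda-\zeta=-\kappa h^{\frac{1+\alpha}2}V,$$
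$$\sigma=\frac{a-b}2,\qquad\delta=\frac{a+b}2,\qquad\gamma(s)=\frac1s-\frac{hs}2 .$$
With a dot for $d/ds$, system \eqref{prof} is equivalent to
\begin{equation}\label{ab}
\dot a=\lambda+\zeta-|b|^m-\gamma a,\qquad\dot b=|a|^m-\lambda+\zeta-\gamma b,\qquad\dot\lambda=-\kappa h\sigma,\qquad\dot\zeta=-\kappa h\delta .
\end{equation}
In particular,
\begin{equation}\label{sd}
\dot\sigma=\lambda-\tfrac12(|a|^m+|b|^m)-\gamma\sigma,\qquad\dot\delta=\zeta+(g-\gamma)\delta,
\end{equation}
where $g=\frac m2\int_{-1}^1|\sigma+t\delta|^{m-2}(\sigma+t\delta)\,dt$. Pairing $t$ with $-t$, one sees that $g$ has the sign of $\sigma$ and $|g|\ge m|\sigma|^{m-1}$. We define
$$H=\int_{-b}^a(\lambda-|t|^m)\,dt,\qquad E=H-2\zeta\sigma .$$
Then $\dot a=E_b-\gamma a$ and $\dot b=-E_a-\gamma b$. In $\dot E$ the contributions of $\dot\lambda$ and $\dot\zeta$ cancel, and we obtain
\begin{equation}\label{energy}
\dot E+(m+1)\gamma E=2m\gamma\,(\lambda\delta-\zeta\sigma).
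\end{equation}
We call $\{\delta>0,\ H>0\}$ the \emph{cell}. In it the mean of $|t|^m$ over $[-b,a]$ is less than $\lambda$. Hence, for $\frac12\le\lambda\le2$, in the closure of the cell we have
\begin{equation}\label{cell}
|a|+|b|\le C,\qquad\min\{\delta,\ a+\lambda^{1/m},\ b+\lambda^{1/m}\}\ge cH .
\end{equation}
If one freezes $\lambda=1$ and $\zeta=\gamma=0$, the cell is filled by periodic orbits around the center $(1,1)$, and its boundary contains the saddles $(1,-1)$ and $(-1,1)$. The friction $\gamma$ changes sign at $s_*=\sqrt{2/h}$, where we shall match two solutions.

The \emph{inner solution} starts at $s=0$ with
$$a=b=0,\qquad\lambda=1,\qquad\zeta=\zeta_0\in[h^{3/5},h^{2/5}].$$
The \emph{outer solution} is prescribed at a point $S\in[(1+\ell^{-1})s_*,\,h^{-11/20}]$ by
$$a=0,\qquad H=e\in[0,\ell^{-2}],\qquad\zeta=\zeta_1\in[0,\ell h],\qquad\lambda=\lambda_1\in[1-h^{2/5},1+h^{2/5}],$$
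where $b(S)$ is the largest root of $\lambda_1b-b^{m+1}/(m+1)=e$. Thus $b(S)^m=m+1+O(\ell^{-2})$. As long as $a,b$ stay bounded and $s\le2h^{-11/20}$, both solutions satisfy $|\lambda-1|+|\zeta|\le Ch^{2/5}$. We also note that
\begin{equation}\label{gam}
c\sqrt h/\ell\le-\gamma\le h^{9/20}\qquad\text{for }\tfrac12(s_*+S)\le s\le2S .
\end{equation}

\subsection{Motion in the cell}
Put $c_0=2^{-m}/10$.

\begin{lemma}\label{L-ret}
Suppose that $|\lambda-1|\le c_0$, $|\gamma|\le c_0$, $|\zeta|\le c_0\delta$ and $\delta\ge h$ on an interval $I$. If $\delta\le c_0$ on $I$, then $|I|\le C\ell$. Consequently there is $L=C\ell$ such that, if the solution lies in the closed cell on $I$ and $|I|\ge L$, then $\int_I\delta\ge c|I|/\ell$.
\end{lemma}

\begin{proof}
Let $\delta\le c_0$. By \eqref{sd}, $\dot\sigma\ge\frac12$ in the strip $|\sigma|\le\frac12$. So the strip is crossed at most once, in a time at most $2$. Before and after the crossing, $\dot\delta/\delta=g-\gamma+\zeta/\delta$ has a fixed sign and modulus at least $c_0$. Since $h\le\delta\le1$, the first claim follows. The second follows from the first, because $|\dot\delta|\le C$ in the cell.
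\end{proof}

\begin{lemma}\label{L-trap}
{\rm(i)} For the inner solution there is a first point $s_1$ at which $\delta=c_0$. It satisfies $c\ell\le s_1\le C\ell$, $b(s_1)<0$ and $\dot\delta(s_1)>0$. On $[s_1,s_*]$ the solution lies in the cell and $H\ge c/\ell$. Moreover $\int_0^{s_*}\delta\ge cs_*/\ell$.

{\rm(ii)} On $[s_*,S)$ the outer solution lies in the cell, $0\le\zeta\le Ch^{9/20}$, and
$$\frac c\ell\min\{1,\Gamma(s)\}\le H(s)\le C\bigl(\ell^{-2}+\Gamma(s)\bigr),\qquad\text{where }\ \Gamma(s)=\int_s^S|\gamma| .$$
\end{lemma}

\begin{proof}
(i) As long as $s\le\ell^2$ and $\delta\le c_0$, equations \eqref{ab} and \eqref{sd} give $0<\sigma<2$, $\delta>0$ and $\zeta_0/2\le\zeta\le\zeta_0$. From $\frac d{ds}(s\delta)=s\zeta+(g+hs/2)s\delta$ and $0\le g\le C$ we get
$$\zeta_0s/4\le\delta\le C\zeta_0e^{Cs}.$$
The upper bound gives $s_1\ge c\ell$. By the lower bound, Lemma \ref{L-ret} applies for $s\ge4/c_0$. Hence $s_1\le C\ell$, and its proof shows that $\sigma(s_1)\ge\frac12$. So $b(s_1)<0$ and $\dot\delta(s_1)>0$.

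The integrating factor in \eqref{energy} is $p(s)=s^{m+1}e^{-(m+1)hs^2/4}$, which is comparable to $s^{m+1}$ on $(0,s_*]$. Therefore, as long as the solution is bounded and $\delta\ge0$,
\begin{equation}\label{Hin}
H(s)\ge\frac c{s^{m+1}}\int_0^sp\gamma\delta-Ch^{2/5}.
\end{equation}
An interval of fixed length ending at $s_1$ contributes at least $cs_1^m$ to the integral. So $H(s_1)\ge c/\ell$. Consider the maximal interval $[s_1,\bar s]\subset[s_1,s_*]$ on which $H\ge\ell^{-2}$. There the solution lies in the cell, and by \eqref{cell} Lemma \ref{L-ret} applies. Let $s\in[s_1,\bar s]$. If $s\le4(s_1+L)$, the contribution just mentioned gives $H(s)\ge c/\ell$. Otherwise $\int_{s/4}^{s/2}\delta\ge cs/\ell$ and $p\gamma\ge cs^m$ on $[s/4,s/2]$, and \eqref{Hin} gives the same bound. Hence $\bar s=s_*$. The last claim follows from Lemma \ref{L-ret}.

(ii) There is a constant $c_1\in(0,1)$ such that the solution is bounded and $\delta\ge\frac14$ on $[S-c_1,S+c_1]$. On this interval $E=O(\ell^{-2})$ and $\dot H-\dot E=O(\ell h)$. So \eqref{energy} and \eqref{gam} give $-\dot H\ge c|\gamma|$, and $H\ge c\Gamma$ on $[S-c_1,S]$.

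Consider the maximal interval $[\bar s,S]\subset[s_*,S]$ on which $H\ge\ell^{-2}\min\{1,\Gamma\}$, and let $\bar s\le s\le S-c_1$. We have $0\le\zeta\le\ell h+Ch(S-s)$, and $\Gamma\ge c(S-s)\sqrt h/\ell$ by \eqref{gam}. Thus
\begin{equation}\label{zG}
0\le\zeta\le h^{2/5}\min\{1,\Gamma\}.
\end{equation}
By \eqref{cell}, Lemma \ref{L-ret} applies on $[\bar s,S]$, and $\lambda\delta-\zeta\sigma\ge\delta/2$ there. With $p=e^{(m+1)\Gamma}$, formula \eqref{energy} and $E(S)\ge0$ give
$$p(s)E(s)\ge m\int_s^Sp|\gamma|\delta .$$
Divide $[s,S]$, starting from $S$, into intervals $I_1,I_2,\dots$ of length $L$, the last one possibly shorter. On each of them $p$ varies by a factor at most $2$, and $|\gamma|$ is an increasing function of $s$. Hence, by Lemma \ref{L-ret},
$$\int_{I_{j+1}}p|\gamma|\le C\ell\int_{I_j}p|\gamma|\delta,\qquad\int_{I_1}p|\gamma|\le C\ell\int_{S-c_1}^Sp|\gamma|\delta .$$
Summing, we obtain $pE\ge c(p-1)/\ell$. With \eqref{zG} this gives $H\ge c\ell^{-1}\min\{1,\Gamma\}$. Therefore $\bar s=s_*$. The upper bound for $H$ follows from $|\dot E|\le C|\gamma|$.
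\end{proof}

We now introduce polar coordinates around a moving center, for the inner solution on $[s_1,s_*]$ and for the outer one on $[s_*,S]$. By the implicit function theorem there is a unique point $(a_0,b_0)$ near $(1,1)$ with
$$\lambda+\zeta-b_0^m-\gamma a_0=-\frac1{ms^2},\qquad a_0^m-\lambda+\zeta-\gamma b_0=\frac1{ms^2}.$$
It is a smooth function of $(\lambda,\zeta,\gamma,s^{-2})$. Up to errors $O(s^{-1}+h^{2/5})$, it equals $(1,1)$ and its derivative in $\gamma$ equals $(1/m,-1/m)$. Since $\dot\gamma=-s^{-2}-h/2$ and $h^{2/5}s^{-2}\le h+s^{-3}$, we get
$$(\dot a_0,\dot b_0)=\frac{(-1,1)}{ms^2}+O(h+s^{-3}).$$
Thus $\tilde a=a-a_0$ and $\tilde b=b-b_0$ satisfy
$$\dot{\tilde a}=-(|b|^m-b_0^m)-\gamma\tilde a+O(h+s^{-3}),\qquad\dot{\tilde b}=(|a|^m-a_0^m)-\gamma\tilde b+O(h+s^{-3}).$$
Let $\theta$ be the argument of $\tilde a+i\tilde b$, and put
$$R^2=\int_{a_0}^a(|t|^m-a_0^m)\,dt+\int_{b_0}^b(|t|^m-b_0^m)\,dt,\qquad D=\tilde a(|a|^m-a_0^m)+\tilde b(|b|^m-b_0^m).$$
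Then
\begin{equation}\label{RH}
R^2=\frac{2m}{m+1}-H+O(s^{-1}+h^{2/5}).
\end{equation}
For $\lambda=1$, the maximum $2m/(m+1)$ of $H$ in the cell is attained only at $(1,1)$. Together with Taylor's formula at $(a_0,b_0)$, this shows that $R^2$ is comparable to $\tilde a^2+\tilde b^2$ in the closed cell. Moreover, $\tilde a(|a|^m-a_0^m)$ equals $(a+a_0)\tilde a^2$ times a factor between $c$ and $C$, and similarly for $b$. Hence, by Taylor's formula and \eqref{cell},
\begin{equation}\label{D}
D=2R^2+O(R^3),\qquad D\ge\bigl(cH-Cs^{-1}-Ch^{2/5}\bigr)R^2 .
\end{equation}
Wherever $R>0$, differentiation gives
\begin{equation}\label{polar}
\dot R=-\gamma\frac D{2R}+O(h+s^{-3}+s^{-2}R),\qquad\dot\theta=\frac D{\tilde a^2+\tilde b^2}+O\Bigl(\frac{h+s^{-3}}R\Bigr).
\end{equation}
We normalize the angle by $\theta(s_1)\in(-\pi,0)$ for the inner solution and by $\theta(S)\in(\pi/2,3\pi/2)$ for the outer one, and continue it as long as $R>0$. The subscripts ``in'' and ``out'' will denote the values of the two solutions at $s_*$.

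\begin{lemma}\label{L-polar}
There is a constant $K=K(m)$ with the following properties.
\begin{enumerate}
\item[(i)] The inner solution satisfies $R\ge c\ell/s$ on $[s_1,s_*]$. In particular $R_\ii>K\sqrt h$.
\item[(ii)] If $R_\oo\ge K\sqrt h$, then the outer solution satisfies $R\ge\sqrt h$ on $[s_*,S]$, and $\theta_\ii-\theta_\oo\ge h^{-1/3}$.
\item[(iii)] If $S=h^{-11/20}$, then $R_\oo<K\sqrt h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Q=sR$. Since $\delta(s_1)=c_0$, we have $R(s_1)\ge c$ and $Q(s_1)\ge c\ell$. As $0\le s\gamma\le1$, formulas \eqref{D} and \eqref{polar} give $\dot Q\ge-C(1+Q^2)s^{-2}-Chs$. As long as $Q\ge\sqrt\ell$, it follows that
$$\frac d{ds}\,\frac1Q\le\frac C{s^2}+\frac{Chs}\ell,\qquad\text{whence}\qquad\frac1Q\le\frac C\ell .$$
So this bound persists up to $s_*$.

(ii) For $s\ge s_*$ and $R$ below a small constant, we have $\dot R\ge\frac12|\gamma|R-Ch$. If $K$ is large, this gives $R\ge\frac K2\sqrt h$ on $[s_*,\min\{2s_*,S\}]$. For $s\ge2s_*$ we have $|\gamma|\ge\sqrt h$, so that $\dot R>0$ whenever $R=\frac K2\sqrt h$. This proves the first claim. By \eqref{D} and \eqref{polar}, both solutions now satisfy $\dot\theta\ge cH-Cs^{-1}-Ch^{2/5}$. Integrating over $[s_1,s_*]$ and $[s_*,S]$ and using Lemma \ref{L-trap}, we get
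$$\theta_\ii-\theta_\oo\ge cs_*/\ell-C\ell-Ch^{2/5}S\ge h^{-1/3}.$$

(iii) On $[S/4,S/2]$ we have $\Gamma\ge1$, so $H\ge c/\ell$ and $D\ge cR^2/\ell$. Also $|\gamma|\ge ch^{9/20}$ there. If $R_\oo\ge K\sqrt h$, then $R\ge\sqrt h$, and \eqref{polar} gives $\dot R\ge ch^{9/20}R/\ell$ on this interval. Then $R(S/2)\ge\sqrt h\exp(ch^{-1/10}/\ell)$, which contradicts \eqref{cell}.
\end{proof}

\subsection{Landing on the saddle}
We next follow the outer solution for $s>S$. We say that a solution of \eqref{ab} is \emph{in the block} at $s$ if the four quantities
\begin{equation}\label{block}
-a,\qquad-\dot b,\qquad\delta,\qquad-\dot\delta
\end{equation}
are positive at $s$. In the block, $|a|<b$ and $b$ decreases, so the solution cannot blow up. For a solution which is in the block at some point, let $T\le\infty$ be the first later point at which one of the quantities \eqref{block} vanishes. If $T<\infty$, put
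$$F=(F_1,F_2)=(\dot b-a,\ \delta+\dot\delta)\big|_{s=T}.$$
At $s=S$ the outer solution has $a=0$, $\dot a=-m+o(1)$ and $\dot b=-1+o(1)$. After decreasing $c_1$, it is therefore in the block on $(S,S+c_1]$.

\begin{lemma}\label{L-block}
If $T<\infty$, then $F\ne0$. The vector $\Psi=F/(T|F|)$, with $\Psi=0$ when $T=\infty$, depends continuously on $h$ and on the initial data. For the outer solution the following hold.
\begin{enumerate}
\item[(i)] $\Psi_1>0$ if $e=0$, and $\Psi_1<0$ if $e=\ell^{-2}$.
\item[(ii)] Suppose $\Psi_1=0$. Then $\Psi_2<0$ if $\zeta_1=0$, and $\Psi_2>0$ if $\zeta_1=\ell h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega=s^{-2}+\alpha h/2>0$. Differentiating \eqref{ab}, we find for $a\le0\le b$
$$\ddot a=-\gamma\dot a+\omega a-mb^{m-1}\dot b,\qquad\ddot b=-\gamma\dot b+\omega b-m|a|^{m-1}\dot a,$$
\begin{equation}\label{ddelta}
\ddot\delta=-(\gamma+m|a|^{m-1})\dot\delta+\omega\delta-\tfrac m2(b^{m-1}-|a|^{m-1})\dot b .
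\end{equation}
Let $T<\infty$. The pair $(\delta,\zeta)$ is a nontrivial solution of a linear homogeneous system, so $\delta$ and $\dot\delta$ do not vanish together. At $s=T$ there are four cases.
\begin{itemize}
\item If $\delta=0$, then $\dot\delta<0$.
\item If $\dot\delta=0$, then $\delta>0$, and $\ddot\delta>0$ by \eqref{ddelta}.
\item If $\delta>0>\dot\delta$ and $\dot b=0$, then $\dot a<0$. Hence $\ddot b>0$. Also $a<0$, because $a<0$ before $T$.
\item If $\delta>0>\dot\delta$ and $\dot b<0$, then $a=0$. Here $\dot a>0$, since $\dot a=0$ would give $\ddot a>0$, and then $a>0$ just before $T$.
\end{itemize}
In each case $F\ne0$, and one of the quantities \eqref{block} has a simple zero at $T$. Hence $T$ is continuous with values in $(0,\infty]$, and so is $\Psi$.

For (i) and (ii) we work on $J=[S,\min\{T,S+\ell^3\}]$. There \eqref{gam} holds, $|\zeta|\le C\ell^3h$, and $-\sigma=|a|+\delta\ge b/2$.

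(i) Let $e=\ell^{-2}$. Since $|\dot E|\le C|\gamma|$, we have $H\ge\ell^{-2}/2$ on $J$. By \eqref{cell}, $\delta\ge c\ell^{-2}$ and $|a|\le\lambda^{1/m}-c\ell^{-2}$. Thus
$$\dot b\le-c\ell^{-2},\qquad\dot\delta\le|\zeta|-(m\delta^{m-1}-|\gamma|)\delta<0 .$$
Since $b\ge0$, we get $T\le S+C\ell^2$. Only $a$ can vanish at $T$, so $F_1<0$.

Let $e=0$. Integrating \eqref{energy}, with $\delta\ge\frac14$ on $[S,S+c_1]$ and $\delta\ge0$ afterwards, we obtain $H\le-c\sqrt h/\ell$ for $s\in J$, $s\ge S+c_1$. For such $s$ it follows that $\delta\ge c\sqrt h/\ell$ and $b>\lambda^{1/m}$. So $\sigma\le-\frac13$ and $\dot\delta\le-c\delta$. Hence $T\le S+C\ell$, and $\delta>0>\dot\delta$ at $T$. If $a(T)=0$, then $H<0$ gives $b^m>(m+1)\lambda$ and $\dot a(T)<0$, which is impossible. Thus $\dot b(T)=0$ and $F_1>0$.

(ii) At the points of $J$ where $|a|\le\frac12$ we have $\dot b\le-\frac23$. So these points form a set of measure at most $C$. At the other points, $g-\gamma\le-c$ and $\gamma+m|a|^{m-1}\ge c$. Hence, for $s'<s$ in $J$,
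\begin{equation}\label{decay}
\int_{s'}^s(g-\gamma)\le C-c(s-s'),\qquad-\int_{s'}^s(\gamma+m|a|^{m-1})\le C-c(s-s').
\end{equation}
Also, if $T\in J$ and $F_1=0$, then $\dot b(T)=a(T)<-\frac12$. In that case either $\delta$ or $\dot\delta$ vanishes at $T$.

Let $\zeta_1=0$. Then $\zeta<0$ after $S$, and $\zeta\le-ch$ after $S+c_1$. By \eqref{sd}, \eqref{decay} and variation of constants, $\delta\le Ce^{-c(s-S)}-ch$ for $s\in J$, $s\ge S+2$. So $T\le S+C\ell$. If $F_1=0$, then $\dot\delta(T)=\zeta+(g-\gamma)\delta<0$. Hence $\delta(T)=0$ and $F_2<0$.

Let $\zeta_1=\ell h$. In the same way $\delta\le Ce^{-c(s-S)}+C\ell h$, so that $\int_J\delta\le C$ and $\zeta\ge h$ on $J$. Then $\dot\delta\ge h-C\delta$, which gives $\delta\ge ch$. The last term in \eqref{ddelta} is nonnegative, and $\omega\delta\ge ch^2$. By \eqref{decay} we get $\dot\delta\ge-Ce^{-c(s-S)}+ch^2$ for $s\in J$, $s\ge S+1$. So $T\le S+C\ell$. If $F_1=0$, then $\dot\delta(T)=0$ and $F_2>0$.
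\end{proof}

\subsection{Matching}
Let $0<h_1<h_0$, and let $k$ be an integer. The parameters $(e,\zeta_1,\lambda_1,\zeta_0,S,h)$, with $h\in[h_1,h_0]$, range over a set $\mathcal Q$. We identify it with $[-1,1]^6$ by rescaling each interval. On $\mathcal Q$ define
$$(\Phi_1,\Phi_2)=\Psi,\qquad\Phi_3=\lambda_\oo-\lambda_\ii,\qquad\Phi_4=\zeta_\ii-\zeta_\oo,\qquad\Phi_5=R_\ii-R_\oo,$$
$$\Phi_6=(R_\oo-K\sqrt h)_+\,(\theta_\ii-\theta_\oo-2\pi k),$$
where $\Psi$ refers to the outer solution. By Lemmas \ref{L-trap} and \ref{L-polar}, $\theta_\ii$ is continuous on $\mathcal Q$, and $\theta_\oo$ is continuous on the compact set $\{R_\oo\ge K\sqrt h\}$. Hence $\Phi$ is continuous.

\begin{lemma}\label{L-deg}
For suitable $k$ and $h_1$, the map $\Phi$ has degree $\pm1$ on $\mathcal Q$. At a zero of $\Phi$ the inner and the outer solution coincide, and $T=\infty$.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{L-PM}. For $\Phi_1$ and $\Phi_2$ they are given by Lemma \ref{L-block}. For $\Phi_3$ they follow from $\Phi_3=\lambda_1-1+O(h^{9/20})$.

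If $\zeta_0=h^{2/5}$, then $\Phi_4\ge h^{2/5}-Ch^{9/20}>0$. If $\zeta_0=h^{3/5}$, then Lemma \ref{L-trap} and $\kappa>0$ give
$$\zeta_\ii=\zeta_0-\kappa h\int_0^{s_*}\delta\le h^{3/5}-c\sqrt h/\ell<0\le\zeta_\oo,$$
so that $\Phi_4<0$.

If $S=(1+\ell^{-1})s_*$, then $\Gamma(s_*)\le C\ell^{-2}$. So $H_\oo\le C\ell^{-2}$, while $H_\ii\ge c/\ell$, and $\Phi_5<0$ by \eqref{RH}. If $S=h^{-11/20}$, then $\Phi_5>0$ by Lemma \ref{L-polar}.

Finally, $\Phi_5=0$ implies $R_\oo>K\sqrt h$. Choose $k$ such that $2\pi k>\theta_\ii-\theta_\oo$ on the compact set $\{h=h_0,\ R_\oo\ge K\sqrt h\}$. Then choose $h_1<h_0$ with $h_1^{-1/3}>2\pi k$. Where $\Phi_5=0$, we get $\Phi_6<0$ for $h=h_0$, and $\Phi_6>0$ for $h=h_1$ by Lemma \ref{L-polar}. So the degree is $\pm1$.

At a zero of $\Phi$ we have $T=\infty$. At $s_*$ the two solutions have the same $\lambda,\zeta,a_0,b_0,R$, and the same $\theta$ modulo $2\pi$. By \eqref{RH} both have $H\ge c/\ell$. So, by \eqref{cell}, both lie in the quadrant $\{a>-a_0,\ b>-b_0\}$. In this quadrant $D>0$ away from $(a_0,b_0)$, which means that $R$ increases strictly along rays from $(a_0,b_0)$. Hence the two values of $(a,b)$ agree.
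\end{proof}

\subsection{Behavior at infinity and small $\eps$}
We return to \eqref{prof} and use the maximum norm on $\R^2$. With $\bZ=(Z_1,Z_2)=\Lambda\bW$, the system reads
\begin{equation}\label{first}
\bW'=\frac2r(\kappa\bW-\bZ),\qquad\bZ'=k_\eps(r)(\bZ+\mathcal N),\qquad k_\eps(r)=\frac{2r}{4+\eps r^2},
\end{equation}
where
$$\mathcal N_1=\frac{2\kappa}rU'-\eps(1-\kappa)Z_1+(V'^2+\eps Z_2^2)^{m/2},$$
and $\mathcal N_2$ is obtained by exchanging the components.

\begin{lemma}\label{L-inf}
Let $M>0$. If $Y$ is large, then for all small $\eps\ge0$ and all $|\bw|\le MY$ there is a solution of \eqref{first} on $[Y,\infty)$ with $\bW(Y)=\bw$ such that the following hold.
\begin{enumerate}
\item[(i)] $|\bW'|\le Cr^{-\alpha}$ and $|\bZ|+|\mathcal N|\le C(r^{-1-\alpha}+\eps)$, with $C=C(m,M,Y)$. Moreover $\bZ$ and $\mathcal N$ vanish at infinity.
\item[(ii)] In the uniform norm, $\bZ$ and $\bW'$ are Lipschitz functions of $\bw$. As $\eps\to0$ they converge to the functions for $\eps=0$, uniformly in $\bw$.
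\item[(iii)] For $\eps=0$, any solution on $[Y,\infty)$ with $\bW(Y)=\bw$ and $|\bW'|\le M$ coincides with this one.
\end{enumerate}
We denote the value $\bZ(Y)$ by $\Sigma_\eps(\bw)$.
\end{lemma}

\begin{proof}
Given a bounded continuous $\bZ$, let $\bW$ solve the first equation in \eqref{first} with $\bW(Y)=\bw$. Then $\bW=(r/Y)^{2\kappa}\bw-2r^{2\kappa}\int_Y^rt^{-1-2\kappa}\bZ\,dt$, and so
\begin{equation}\label{Wp}
|\bW'(r)|\le\frac2Y\Bigl(\frac Yr\Bigr)^\alpha\bigl(\kappa|\bw|+\|\bZ\|_\infty\bigr).
\end{equation}
Define
$$\mathcal T_\eps\bZ(r)=-\int_r^\infty k_\eps(t)\exp\Bigl(-\int_r^tk_\eps\Bigr)\mathcal N(t)\,dt .$$
Since $\int^\infty k_\eps=\infty$, the kernel is a probability density in $t$. Let $M_1=(M+2)^m+1$. By \eqref{Wp}, for $Y$ large and $\eps$ small, $\mathcal T_\eps$ maps the ball $\|\bZ\|_\infty\le M_1$ into itself, with Lipschitz constant $O(Y^{-1}+\sqrt\eps)\le\frac12$. It preserves the closed subset of functions vanishing at infinity. Its fixed point solves \eqref{first} and satisfies (i), because $m\alpha=1+\alpha$.

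The dependence on $\bw$ is Lipschitz by \eqref{Wp}. Let $\bZ^0$ be the fixed point for $\eps=0$. The corresponding $\mathcal N$ is $O(r^{-1-\alpha})$, and it changes by $O(\eps)$ when $\eps$ is switched on. The kernels converge in $L^1(dt)$, locally uniformly in $r$. So $\|\mathcal T_\eps\bZ^0-\bZ^0\|_\infty\to0$ uniformly in $\bw$, which proves (ii).

In (iii) we have $|\mathcal N|\le M_1$, and $\bZ$ grows at most linearly. Since $k_0=r/2$, this forces $\bZ=\mathcal T_0\bZ$ and $\|\bZ\|_\infty\le M_1$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{P-prof}}]
Fix $k$ and $h_1$ as in Lemma \ref{L-deg}, and let $\mathcal K$ be the zero set of $\Phi$. It is a compact subset of the interior of $\mathcal Q$. Choose $M$ such that all outer solutions satisfy $|\bW'|\le M-1$ for $S\le s<T$. Then choose $Y$ as in Lemma \ref{L-inf}, larger than all the values $\sqrt hS$, and so large that $|\bW(Y)|<MY$ for the parameters in $\mathcal K$.

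Let $\mathcal O$ be an open neighborhood of $\mathcal K$, so small that the following hold on $\overline{\mathcal O}$: $\sqrt h\,T>Y$, $|\bW(Y)|<MY$, $R_\oo>K\sqrt h$, and both solutions lie in $\{a>-a_0,\ b>-b_0\}$ at $s_*$. By excision, $\deg(\Phi,\mathcal O,0)\ne0$. On $\overline{\mathcal O}$ we can write
$$(\Phi_1,\Phi_2)=\Psi\bigl(h,\bW(Y),\bZ(Y)\bigr),$$
where $\Psi$ is now regarded as a function of $h$ and of data at $r=Y$ lying in the block.

For small $\eps>0$, solve \eqref{prof} with the same inner and outer initial values of $(\bW,\bW')$. The two solutions exist on $[0,\sqrt2]$ and $[\sqrt2,Y]$, respectively. As $\eps\to0$ they converge in $C^1$ to the unperturbed ones, uniformly on $\overline{\mathcal O}$. Define $\Phi_3^\eps,\dots,\Phi_6^\eps$ from their values at $r=\sqrt2$, that is at $s=s_*$, by the same formulas as before, choosing the angles close to the unperturbed ones. If $(\bw,\mathbf z)$ is the value of $(\bW,\bZ)$ at $Y$ for the perturbed outer solution, put
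$$(\Phi_1^\eps,\Phi_2^\eps)=\Psi\bigl(h,\ \bw,\ \mathbf z-\Sigma_\eps(\bw)+\Sigma_0(\bw)\bigr).$$
By Lemmas \ref{L-block} and \ref{L-inf}, $\Phi^\eps$ is continuous and tends to $\Phi$ uniformly on $\overline{\mathcal O}$. So it has a zero in $\mathcal O$ for all small $\eps$.

At such a zero the inner and outer solutions match, as in Lemma \ref{L-deg}. Furthermore, the solution of the unperturbed system with data $(\bw,\mathbf z-\Sigma_\eps(\bw)+\Sigma_0(\bw))$ at $Y$ never leaves the block, so its derivative is bounded by $M$. Lemma \ref{L-inf}(iii) then gives $\mathbf z=\Sigma_\eps(\bw)$. Thus the perturbed solution continues to $[Y,\infty)$ as the solution of Lemma \ref{L-inf}.

Take $\eps=2/n$, call this solution $\bW_n$, and pass to a subsequence along which the zeros converge to a point of $\mathcal K$. Let $\bW_\infty$ be the solution associated with that point. Its components are nonconstant, since $a<0<b$ in the block. On $[0,Y]$ all the claims follow from continuous dependence. On $[Y,\infty)$ they follow from Lemma \ref{L-inf} and the identity
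$$\eps(\Lambda-1)\bZ=\eps(\kappa-1)\bZ-\frac{\eps r^2}{4+\eps r^2}(\bZ+\mathcal N),$$
in which the last fraction is at most $\min\{1,\sqrt\eps\,r\}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th3}}]
Take $(U,V)=\bW_\infty$. Since $\kappa-1=-m\alpha/2$, system \eqref{parab} for $(-t)^\kappa(U,V)(|x|/\sqrt{-t})$ is exactly \eqref{prof} with $\eps=0$. By Proposition \ref{P-prof}, $|\bW_\infty'|\le C(1+r)^{-\alpha}$. Hence
$$|u|+|v|\le C(|x|+\sqrt{-t})^{1-\alpha},\qquad|\nabla u|+|\nabla v|\le C(|x|+\sqrt{-t})^{-\alpha},$$
while $\|\nabla u(t)\|_\infty=(-t)^{-\alpha/2}\|U'\|_\infty$, and likewise for $v$.
\end{proof}

\section{Passage to high dimension: Proof of Theorem \ref{th2}}

Let $n\ge16$ run through the sequence of Proposition \ref{P-prof}, and put $\eps=2/n$. Constants are independent of $n$, and $o(1)$ refers to $n\to\infty$. For $(x,y)\in\R^2\times\R^n$ set
$$\tau=1+\frac{|y|^2}{2n}.$$
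For a function $\phi(x,\tau)$ we have
\begin{equation}\label{lap}
\Delta\phi=\Delta_x\phi+\phi_\tau+\eps(\tau-1)\phi_{\tau\tau},\qquad|\nabla\phi|^2=|\nabla_x\phi|^2+\eps(\tau-1)\phi_\tau^2 .
\end{equation}
Our approximate solution is
$$(\bar u,\bar v)=\tau^\kappa\,\bW_n(|x|/\sqrt\tau).$$
It is of class $C^2$ in $\R^{n+2}$. Its first two derivatives in $\tau$ are $\tau^{\kappa-1}\Lambda\bW_n$ and $\tau^{\kappa-2}(\Lambda-1)\Lambda\bW_n$. By \eqref{prof}, it would solve \eqref{main} exactly if $\tau-1$ were replaced by $\tau$ in \eqref{lap}. Therefore, by Proposition \ref{P-prof}, the error $\mathcal E_n=(\Delta\bar u+|\nabla\bar v|^m,\ \Delta\bar v+|\nabla\bar u|^m)$ satisfies
\begin{equation}\label{err}
|\mathcal E_n|\le o(1)\,\tau^{\kappa-2}\le o(1)\,\tau^{-3/2}.
\end{equation}

Let $\mu\in(1,3/2)$, to be chosen in Lemma \ref{L-right}. Let $\mathcal X$ be the Banach space of continuous functions $f(x,\tau)$ on $\R^2\times[1,\infty)$ which tend to zero as $|x|\to\infty$, locally uniformly in $\tau$, and for which $\|f\|=\sup\tau^\mu|f|$ is finite. By Proposition \ref{P-prof} and \eqref{err}, $\mathcal E_n\to0$ in $\mathcal X^2$. For $f\in\mathcal X$ define
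$$G_nf=\int_0^\infty e^{t\Delta}f\,dt,\qquad\mathcal Pf(x,\tau)=\int_0^\infty\nabla_xe^{t\Delta_x}f(\cdot,\tau+t)(x)\,dt,$$
where $e^{t\Delta}$ and $e^{t\Delta_x}$ are the heat semigroups of $\R^{n+2}$ and $\R^2$.

\begin{lemma}\label{L-green}
For $f\in\mathcal X$, the function $G_nf$ is of class $C^1$, depends only on $(x,\tau)$, and solves $-\Delta G_nf=f$ weakly. Its gradient tends to zero as $|x|\to\infty$, locally uniformly in $y$. Moreover, uniformly for $\|f\|\le1$,
$$|G_nf|\le C,\qquad|\nabla G_nf|\le C\tau^{\frac12-\mu},\qquad|\nabla_xG_nf-\mathcal Pf|\le o(1)\,\tau^{\frac12-\mu}.$$
\end{lemma}

\begin{proof}
Let $B_t$ be a standard Brownian motion in $\R^n$ and $\tau_t=1+|y+\sqrt2B_t|^2/(2n)$. Then
\begin{equation}\label{mom}
\EE\,\tau_t=\tau+t,\qquad\operatorname{Var}\tau_t=\eps\bigl(2t(\tau-1)+t^2\bigr)\le\eps(\tau+t)^2,\qquad\EE\,\tau_t^{-j}\le(\tau+t/2)^{-j}
\end{equation}
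for $0\le j\le3$. The first two formulas are direct computations. The third holds because, by \eqref{lap} and $\eps(j+1)\le\frac12$, the function $(\tau+t/2)^{-j}$ is a bounded supersolution of the heat equation.

Let $\|f\|\le1$. By \eqref{mom} and the Cauchy--Schwarz inequality applied to the differentiated heat kernel,
$$|e^{t\Delta}f|\le(\tau+t/2)^{-\mu},\qquad|\nabla e^{t\Delta}f|\le(2t)^{-1/2}(e^{t\Delta}f^2)^{1/2}\le(2t)^{-1/2}(\tau+t/2)^{-\mu}.$$
Integration in $t$ and dominated convergence give all the claims except the last estimate.

To prove it, fix $(x,y)$ and put $\psi(t,\rho)=\nabla_xe^{t\Delta_x}f(\cdot,\rho)(x)$. Then $|\psi|+t|\partial_t\psi|\le Ct^{-1/2}\rho^{-\mu}$, and
$$\nabla_xG_nf=\int_0^\infty\EE\,\psi(t,\tau_t)\,dt,\qquad\mathcal Pf=\int_0^\infty\psi(t,\tau+t)\,dt .$$
Let $\eta>0$ be small, and let $\chi$ be a smooth cut-off function supported in $[\eta,1/\eta]$ and equal to $1$ on $[2\eta,1/(2\eta)]$. Replacing $\psi$ by $\tilde\psi=\chi(t/\tau)\psi$, extended by zero to $t\le0$, changes both integrals by at most $C\sqrt\eta\,\tau^{1/2-\mu}$. Put $\phi(\rho)=\tilde\psi(\rho-\tau,\rho)$. It is supported in $(\tau,2\tau/\eta]$ and bounded by $C_\eta\tau^{-1/2-\mu}$, and the second integral has become $\int\phi\,d\rho$.

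By Newton's theorem, the potential in $\R^n$ of a radial function supported outside a ball is constant in that ball. This gives
$$\int_0^\infty\EE\,\phi(\tau_t)\,dt=\frac n{n-2}\int\phi\,d\rho .$$
It remains to compare $\tilde\psi(t,\tau_t)$ with $\phi(\tau_t)=\tilde\psi(\tau_t-\tau,\tau_t)$. For $t\le4\tau/\eta$, by \eqref{mom},
$$\EE\,|\tilde\psi(t,\tau_t)-\phi(\tau_t)|\le C_\eta\tau^{-3/2}\,\EE\bigl[\tau_t^{-\mu}|\tau_t-\tau-t|\bigr]\le C_\eta\sqrt\eps\,\tau^{-1/2-\mu}.$$
For $t>4\tau/\eta$ we have $\tilde\psi(t,\cdot)=0$, and the inequalities of Chebyshev and Markov give
$$\mathbb P(\tau_t\le2\tau/\eta)\le C_\eta\min\{\eps,(\tau/t)^3\}\le C_\eta\sqrt\eps\,(\tau/t)^{3/2}.$$
Integrating in $t$, we conclude that $|\nabla_xG_nf-\mathcal Pf|\le(C\sqrt\eta+C_\eta\sqrt\eps)\,\tau^{1/2-\mu}$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

Regard the components $U,V$ of $\bW_\infty$ as radial functions on $\R^2$, and put $\beta_U=m|\nabla U|^{m-2}\nabla U$ and $\beta_V=m|\nabla V|^{m-2}\nabla V$. These fields are continuous and vanish at infinity. For $\bff=(f_1,f_2)\in\mathcal X^2$ define
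$$A_n\bff=\bigl(m|\nabla\bar v|^{m-2}\nabla\bar v\cdot\nabla G_nf_2,\ \ m|\nabla\bar u|^{m-2}\nabla\bar u\cdot\nabla G_nf_1\bigr),$$
$$A\bff=\tau^{-1/2}\bigl(\beta_V(x/\sqrt\tau)\cdot\mathcal Pf_2,\ \ \beta_U(x/\sqrt\tau)\cdot\mathcal Pf_1\bigr).$$
By Proposition \ref{P-prof}, $\tau^{\alpha/2}\nabla_x\bar u=\nabla U(x/\sqrt\tau)+o(1)$ and $\tau^{\alpha/2}|\nabla_y\bar u|\le C\sqrt\eps$ uniformly, and likewise for $\bar v$. Since $\alpha(m-1)=1$, Lemma \ref{L-green} yields
\begin{equation}\label{An}
\|A_n-A\|_{\mathcal L(\mathcal X^2)}\to0 .
\end{equation}

The next lemma requires no nondegeneracy of the profile. The freedom in the weight $\mu$ takes its place.

\begin{lemma}\label{L-right}
There is $\mu\in(1,3/2)$ such that $I-A$ has a bounded right inverse $\mathcal R$ on $\mathcal X^2$.
\end{lemma}

\begin{proof}
Let $\mathcal Y=C_0(\R^2)^2$. The formula $\bff(x,\tau)=\tau^{-\mu}F(\log\tau)(x/\sqrt\tau)$ identifies $\mathcal X^2$ with $C_b([0,\infty);\mathcal Y)$. Substituting $\tau e^t$ for $\tau+t$ in the definition of $\mathcal P$, we find
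$$(AF)(\vartheta)=\int_0^\infty e^{(1-\mu)t}\mathcal B(t)F(\vartheta+t)\,dt,\qquad\mathcal B(t)(\phi_1,\phi_2)=(\beta_V\cdot\nabla O_t\phi_2,\ \beta_U\cdot\nabla O_t\phi_1).$$
Here $O_t\phi(\xi)=(e^{(1-e^{-t})\Delta}\phi)(e^{-t/2}\xi)$ is the Ornstein--Uhlenbeck semigroup of $\R^2$. We have $\|\mathcal B(t)\|\le C(e^t-1)^{-1/2}$. For $\|\phi\|_\infty\le1$, the derivatives of $\nabla O_t\phi(\xi)$ in $t$ and $\xi$ are uniformly bounded on compact subsets of $\{t>0\}\times\R^2$. Since $\beta_U$ and $\beta_V$ vanish at infinity, $\mathcal B(t)$ is compact on $\mathcal Y$ and norm continuous in $t>0$.

After complexification, $\widehat{\mathcal B}(\nu)=\int_0^\infty e^{(1-\nu)t}\mathcal B(t)\,dt$ is thus a holomorphic family of compact operators on $\{\operatorname{Re}\nu>\frac12\}$. It tends to zero as $\nu\to+\infty$. By the analytic Fredholm theorem, $I-\widehat{\mathcal B}(\nu)$ is invertible outside a countable set. Choose $\mu\in(1,3/2)$ such that the line $\operatorname{Re}\nu=\mu$ avoids this set. By Lemma \ref{L-BP}, the operator $I-A$, defined by the same formula on the whole line, is invertible on $C_b(\R;\mathcal Y)$. Its inverse preserves real functions.

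Finally, $(AF)(\vartheta)$ depends only on the values of $F$ on $[\vartheta,\infty)$. Hence we obtain $\mathcal R$ by extending the datum as a constant to $\vartheta<0$, applying the inverse, and restricting to $\vartheta\ge0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
We look for a solution in $\R^{n+2}$ of the form
$$u=\bar u+G_nf_1,\qquad v=\bar v+G_nf_2,\qquad\bff\in\mathcal X^2 .$$
System \eqref{main} becomes $\bff=\mathcal E_n+A_n\bff+\mathcal M_n(\bff)$. The first component of $\mathcal M_n(\bff)$ is
$$|\nabla\bar v+\nabla G_nf_2|^m-|\nabla\bar v|^m-m|\nabla\bar v|^{m-2}\nabla\bar v\cdot\nabla G_nf_2,$$
and the second is analogous. The Hessian of $|\xi|^m$ has norm $m(m-1)|\xi|^{m-2}$ in any dimension, the gradients of $\bar u,\bar v$ are uniformly bounded, and $\tau^{1-2\mu}\le\tau^{-\mu}$. So Lemma \ref{L-green} gives, on the unit ball of $\mathcal X^2$,
$$\mathcal M_n(0)=0,\qquad\|\mathcal M_n(\bff)-\mathcal M_n(\tilde\bff)\|\le C(\|\bff\|+\|\tilde\bff\|)\,\|\bff-\tilde\bff\| .$$
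By \eqref{err} and \eqref{An}, for large $n$ the map
$$\bff\mapsto\mathcal R\bigl(\mathcal E_n+(A_n-A)\bff+\mathcal M_n(\bff)\bigr)$$
is a contraction of a fixed small ball. Its fixed point satisfies $\|\bff\|\le C\|\mathcal E_n\|=o(1)$. Applying $I-A$, we see that $(u,v)$ is a $C^1$ weak solution of \eqref{main}, hence a solution.

Since $|\nabla G_nf_i|\le o(1)$ and $\bW_n'\to\bW_\infty'$, both $u$ and $v$ are nonconstant for large $n$. Fix such an $n$ and put $N_0=n+2$. By Proposition \ref{P-prof} and Lemma \ref{L-green}, the gradients of $u$ and $v$ are bounded by $C\tau^{-\alpha/2}$, and they tend to zero as $|x|\to\infty$, locally uniformly in $y$. So they vanish at infinity. For $N>N_0$ we add variables. This proves (i).

The same estimates give $|u(X)|+|v(X)|\le C(1+|X|)^{1-\alpha}$ for $X\in\R^N$. Choose $X_0$ with $\nabla u(X_0)\ne0$. The solutions
$$(u_j,v_j)(X)=j^{\alpha-1}(u,v)(X_0+jX),\qquad j\ge1,$$
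are uniformly bounded in the unit ball, and $|\nabla u_j(0)|=j^\alpha|\nabla u(X_0)|\to\infty$. This proves (ii). The last assertion follows from (i) and Theorem \ref{th1}.
\end{proof}

\end{document}
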